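\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\hh}{\tfrac{i\hbar}{2}}
\newcommand{\cG}{{\cal G}}
\newcommand{\sq}{{\sf q}}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{2cm}
\textbf{\Large Exact Propagation of Matter in Generic 2-D Dilaton Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill
\begin{abstract}
The retarded propagator of a massive scalar field is averaged over the geometries of generic 2D dilaton gravity, in the presence of a black hole of given mass. For all dilaton potentials and all dilaton dependent masses the graviton loops are finite and can be summed. They turn the Klein--Gordon equation into a second order difference equation whose step is $i$ times the loop parameter. For asymptotically AdS models with analytic potentials we solve this equation by a convergent recursion, and we prove that the solution reproduces the loop expansion of the boundary response to all orders. Exact amplitudes of this kind were known for models with a group or quantum group symmetry. Those of the Jackiw--Teitelboim and sine dilaton models are recovered as special cases. Vacuum fluctuations of the matter field are not included.
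\end{abstract}
\vfill
\end{titlepage}

\section{Introduction}

A quantum which falls into a black hole changes the mass of the hole, and with it the geometry on which the quantum moves. The wave equation on a fixed background ignores this effect. The junction conditions for a thin shell include it, but ignore the wave nature of the quantum. A treatment of both requires the integration over geometries.

In two dimensions this problem may be posed for the whole class of models
\begin{equation}\label{model}
{\cal L}=\sqrt{-g}\left(\tfrac12XR-\tfrac12U(X)(\nabla X)^2+V(X)\right),
\qquad \Box\phi=m^2(X)\,\phi .
\end{equation}
Without matter, Kummer, Liebl and Vassilevich \cite{KLV} performed the path integral for all $U$ and $V$ and found no local quantum corrections. With matter their exact result was confined to the Jackiw--Teitelboim (JT) model, without sources for the matter field. Their fall off conditions also discarded all boundary terms. Later the geometry was integrated out for general potentials \cite{KLV2,GKV,GM}. This leaves a nonlocal matter action, which has been treated perturbatively.

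Exact matter correlators have since been found in the JT model \cite{MTV}, where they are Wilson lines of $SL(2,\mathbb R)$ \cite{BMV,IPVW}. They are also known in Liouville gravity \cite{MT} and in sine dilaton gravity \cite{BMP}. Each of these solutions rests on a group or a quantum group. For general potentials the partition function is under control \cite{witten,maxfield}, but we know of no comparable result for the propagation of matter. Castro et al.\ \cite{castro} computed the tree level corrections to the two point function near AdS$_2$. Batra, Levine and Shenker \cite{BLS} included the backreaction of a heavy particle through the junction conditions, with a preliminary discussion of loops.

An older line of work starts from the junction conditions and quantizes them. In this way Berezin, Boyarsky and Neronov \cite{BBN} obtained a difference equation with imaginary step for a dust shell in spherically symmetric gravity. As they stress, the result depends on which form of the constraint and which operator ordering are chosen.

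In the present work we sum all graviton loops on a massive matter line, for arbitrary $U$, $V$ and $m^2$. The quantity we compute is the average of the retarded Green function of (\ref{model}) over geometries. It obeys the difference equation (\ref{main}) below, with an ordering that is determined by the path integral. For asymptotically AdS models the boundary response is then given by the convergent expressions (\ref{sum}) and (\ref{AB}). The line is that of a first quantized particle: closed matter loops are absent, as in \cite{BLS}.

We use the temporal gauge of \cite{KLV} and keep the boundary terms. The method rests on the fact that in this gauge the geometry is a white noise in advanced time. Averages of a linear wave equation then obey a closed equation, as in Kraichnan's model of a passive scalar \cite{kraichnan}.

Section \ref{sec2} contains the path integral and the exact wave equation. In section \ref{sec3} the equation is solved and the solution is compared with the loop expansion. The JT and sine dilaton models serve as checks in section \ref{sec4}. The limits of the result are discussed in section \ref{sec5}.

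\section{Exact Path Integral with a Matter Line}\label{sec2}

\subsection{First order form and boundary conditions}

Our signature is $(-,+)$ and the weight is $e^{iS/\hbar}$, so that $\hbar$ is proportional to Newton's constant. The substitution $g\to e^{Q(X)}g$ with $Q'=U$ removes $U$ from (\ref{model}) and multiplies $V$ and $m^2$ by $e^Q$. It does not change the retarded Green function. We define the path integral in the new frame, and from now on $U=0$ while $V$ and $m^2$ are arbitrary.

The gravitational action is equivalent, also at the quantum level \cite{KLV}, to
\begin{equation}\label{first}
{\cal L}=Xd\omega+X^+(de^--\omega\wedge e^-)-X^-(de^++\omega\wedge e^+)
+V\,e^+\wedge e^- ,
\end{equation}
with $ds^2=2e^+e^-$ and orientation $dv\wedge dr$. Variation of $\omega$ and $e^\pm$ gives
\begin{equation}\label{eom}
dX=X^+e^-+X^-e^+,\qquad dX^\pm\pm\omega X^\pm=Ve^\pm .
\end{equation}
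The conserved quantity $\int^XV-X^+X^-$ is the mass.

We work on the strip $0\le r\le L$ in the gauge $\omega_r=e^+_r=0$, $e^-_r=1$. For the remaining components we write $(q_1,q_2,q_3)=(\omega_v,e^-_v,e^+_v)$. The metric is $2q_3\,dv\,(dr+q_2dv)$, and the action (\ref{first}) becomes
\begin{align}
S=\int dv\,\Big\{&\int_0^Ldr\,\big[q_1(\partial_rX-X^+)+q_2\,\partial_rX^+
-q_3(\partial_rX^--V)\big]\nonumber\\
&+h\big|_{r=0}-h\big|_{r=L}\Big\},\qquad h=q_1X+q_2X^+-q_3X^- .\label{gf}
\end{align}
No term has been dropped. The $q_i$ are prescribed at $r=L$ and are integrated over everywhere else.

Fixing the gauge removes the $v$ components of (\ref{eom}). By the Bianchi identities it is enough to restore them at one value of $r$. We do so by attaching to the inner boundary $r=0$ a quantum system with Hamiltonian $q_1\hat x+q_2\hat x^+-q_3\hat x^-$, where
\begin{equation}\label{alg}
[\hat x,\hat x^\pm]=\pm i\hbar\,\hat x^\pm,\qquad
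[\hat x^+,\hat x^-]=-i\hbar\,V(\hat x).
\end{equation}
Its Heisenberg equations are precisely the missing equations. The algebra (\ref{alg}) is the operator form of the Poisson structure of the model \cite{psm}, and it belongs to the class studied in \cite{rocek}.

Define $w$ by
\begin{equation}\label{w}
Dw=V,\qquad
DF(X)\equiv\frac{F(X+\hh)-F(X-\hh)}{i\hbar},
\end{equation}
so that $w=\int^XV+\hbar^2V'/24+\dots$. Either $V$ or $w$ may be regarded as the function which specifies the model. We abbreviate
\[
w_+(X)=w(X+\hh),\qquad f_M=w-M .
\]
The Casimir operator of (\ref{alg}) is $w_+(\hat x)-\hat x^-\hat x^+$. A black hole of mass $M$ is described by the representation
\begin{equation}\label{rep}
\hat x=Z\equiv i\hbar\,y\partial_y,\qquad \hat x^+=y,\qquad
\hat x^-=\big(w_+(Z)-M\big)\,y^{-1}.
\end{equation}
The relations (\ref{alg}) follow from $yF(Z)=F(Z-i\hbar)\,y$.

\subsection{Integration of the geometry}

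In our gauge the wave equation reads
\[
2\partial_r(\partial_v\phi-q_2\partial_r\phi)=q_3m^2\phi .
\]
We integrate it once, inwards from $r=L$:
\begin{equation}\label{kg}
\partial_v\phi=\frac i\hbar\int_0^Ld\rho\,
\big[q_2(\rho)\,\hat t(\rho)-q_3(\rho)\,m^2(X(\rho))\,\hat s(\rho)\big]\phi ,
\end{equation}
where
\begin{equation}
\hat t(\rho)\phi(r)=-i\hbar\,\delta(r-\rho)\,\partial_r\phi(r),\qquad
\hat s(\rho)\phi(r)=-\hh\,\theta(\rho-r)\,\phi(\rho).
\end{equation}
The constant of integration is the incoming wave. It does not depend on $r$ and will drop out of the local equation.

Eq.\ (\ref{kg}) is of first order in $v$, so the retarded propagator is a $v$ ordered exponential. The same is true of the evolution at the inner boundary. Their product acts on functions $\Psi(y,r)$, and we want its average with the weight $e^{iS/\hbar}$.

Let us first replace the operators $\hat x,\hat x^\pm,\hat t,\hat s$ by ordinary sources $j=(x,x^\pm,t,s)$. The exponent is linear in the $q_i$. As in \cite{KLV}, their integration produces delta functions, which here impose
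\begin{align}
X^+(\rho)&=x^+-\int_0^\rho t,\qquad
X(\rho)=x+\rho\,x^+-\int_0^\rho d\rho'\,(\rho-\rho')\,t(\rho'),\nonumber\\
X^-(\rho)&=x^-+\int_0^\rho\big[V(X)-m^2(X)\,s\big].\label{csol}
\end{align}
The Jacobian is triangular and field independent, and it cancels the Faddeev--Popov factor $(\det\partial_r)^3$. What remains is
\begin{equation}\label{cnum}
\exp\Big(-\frac i\hbar\int dv\,H(j(v))\Big),\qquad H=h\big|_{r=L},
\end{equation}
evaluated on (\ref{csol}). Since $H$ contains no $v$ derivatives, the geometries at different $v$ are independent.

Now we restore the operators. We divide $v$ into intervals of length $\epsilon$ on which the fields are constant. On each interval the ordered exponential is an ordinary one. In its power series a moment of the geometric fields multiplies the totally symmetrized product of the corresponding operators. The moments are the derivatives of (\ref{cnum}) with respect to $j$. The average over one interval is therefore
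\begin{equation}\label{sym}
\big[e^{-i\epsilon H(j)/\hbar}\big]_{\rm sym}
=1-\frac{i\epsilon}\hbar\,[H(j)]_{\rm sym}+O(\epsilon^2),
\end{equation}
where ``sym'' means that each monomial in $j$ is replaced by the symmetrized product of operators. For $\epsilon\to0$ the averaged evolution is generated by $[H]_{\rm sym}$.

At each order in $\hbar$ only finitely many derivatives of $V$ and $m^2$ occur, so we may treat them as polynomials. The dilaton $X(\rho)$ is linear in the sources. Symmetrization thus turns $V(X(\rho))$ into the same function of the single operator
\begin{equation}\label{Xop}
\hat X(\rho)=Z+\rho\,y+i\hbar\,\xi_\rho\,\partial_r,\qquad
\xi_\rho(r)=(\rho-r)\,\theta(\rho-r).
\end{equation}
This is an operator solution of the Raychaudhuri equation, of the type used in the quantization of null surfaces \cite{null}.

We have to make sure that the kink of $\xi_\rho$ causes no divergence. We smear $\hat t$ and $\hat s$ over a width $\lambda$, and let $\lambda\to0$ after $\epsilon\to0$. In the layer $|\rho-r|<\lambda$ we have $\xi_\rho=O(\lambda)$, while a derivative costs at most a factor $1/\lambda$. All powers of $\xi_\rho\partial_r$ therefore stay bounded, and the layer contributes $O(\lambda)$ to the $\rho$ integral.

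The mass term is treated in the same way. The operator $\hat s(\rho)$ evaluates a function at the point where $\xi_\rho$ vanishes, and the result is constant on both sides of that point. Hence its products with $\xi_\rho\partial_r$, in either order, vanish for $\lambda\to0$. No counterterm is needed, and $[H]_{\rm sym}$ is $h|_{r=L}$ evaluated on $\hat X(L)$ and
\begin{align}
\hat X^+(L)&=y+i\hbar\partial_r,\nonumber\\
\hat X^-(L)&=\hat x^-+\int_0^Ld\rho\,V(\hat X(\rho))-{\cal M},\label{Xminus}\\
{\cal M}&=\int_0^Ld\rho\,\hat s(\rho)\,m^2(Z+\rho y).\nonumber
\end{align}

\subsection{Exact wave equation}

The integral over $V$ in (\ref{Xminus}) can be done for any potential. Suppose that $[a,b]=i\hbar b$. Then $a+\rho b=e^{i\rho b/\hbar}\,a\,e^{-i\rho b/\hbar}$ and $bF(a)=F(a-i\hbar)b$. Together with (\ref{w}) this gives
\begin{equation}\label{chain}
\frac d{d\rho}\,w_+(a+\rho b)=V(a+\rho b)\,b .
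\end{equation}

We put $\Psi=e^{iry/\hbar}\chi$ and $K=i\hbar\partial_r$. Acting on $\chi$ we have $\hat X^+(L)=K$ and
\begin{equation}\label{two}
\hat X(\rho)=\begin{cases}Z+(\rho-r)\,y,&\rho<r,\\ Z+(\rho-r)\,K,&\rho>r.\end{cases}
\end{equation}
Thus $Z$ now measures the dilaton at the position of the field. Eq.\ (\ref{chain}) applies to both lines of (\ref{two}), with $b=y$ and $b=K$ respectively:
\begin{align}
\hat x^-+\int_0^rd\rho\,V(\hat X(\rho))&=\big(w_+(Z)-M\big)\,y^{-1},\nonumber\\
\int_r^Ld\rho\,V(\hat X(\rho))\,K&=w_+(\hat X(L))-w_+(Z).
\end{align}
The operator $-i\hbar\partial_r$ on $\Psi$ becomes $y-K$ on $\chi$, so that $(y-K){\cal M}=\frac12\hbar^2m^2(Z)$. For the mass at the outer boundary, $\hat C=w_+(\hat X(L))-\hat X^-(L)K$, we obtain
\begin{equation}\label{C}
\hat C=w_+(Z)-\big(w_+(Z)-M\big)\,y^{-1}K
+\frac{\hbar^2}2\,(y-K)^{-1}m^2(Z)\,K .
\end{equation}
Here $(y-K)^{-1}$ denotes the $r$ integration, with its constant left to the boundary data.

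The positions of both boundaries have disappeared from (\ref{C}), and they may be moved away. Moreover, $\hat C$ commutes with $K$. It also commutes with $\hat X(L)=Z+(L-r)K$, because it is invariant under a common rescaling of $y$ and $K$. It follows that $\hat X(L)$ and $\hat X^\pm(L)$ again satisfy (\ref{alg}). The gauge algebra has no anomaly.

It remains to make $v$ the asymptotic Killing time. Classically one sets $q_3=X^+=1$ and fixes $X$ at $r=L$, whereupon $h$ equals the mass up to a constant. Accordingly we impose $K=1$ and take $\hat C$ as the Hamiltonian. We write
\[
\chi=e^{-ir/\hbar}\int dX\,\psi(X)\,y^{X/i\hbar}.
\]
Then $Z$ acts as multiplication by $X$, and $y$ as the shift $\psi(X)\to\psi(X-i\hbar)$. The function $\psi(X)$ is gauge invariant: it is the averaged field at that point of an ingoing light ray where the dilaton equals $X$. Multiplying $(\hat C-E)\chi=0$ by $y-1$, which removes the constant of integration, we arrive at
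\begin{align}
&f_M(X+\hh)\,\big[\psi(X+i\hbar)-\psi(X)\big]\nonumber\\
&\qquad+f_E(X-\hh)\,\big[\psi(X-i\hbar)-\psi(X)\big]
+\frac{\hbar^2}2\,m^2(X)\,\psi(X)=0 .\label{main}
\end{align}
This is our main result. It holds to all orders in $\hbar$ for arbitrary $V$ and $m^2$. The mass is $M$ inside the matter line and $E$ outside, and the frequency of the wave is $\nu=(E-M)/\hbar$.

In terms of the mean mass $\bar M=(E+M)/2$ eq.\ (\ref{main}) reads
\begin{equation}\label{even}
D\big[(w-\bar M)\,D\psi\big]-\frac{i\nu}\hbar\sin(\hbar\partial_X)\,\psi
=\tfrac12m^2\psi .
\end{equation}
For $\hbar\to0$ at fixed $\nu$ and $m$ it becomes
\begin{equation}\label{class}
(f_M\psi')'-i\nu\psi'=\tfrac12m^2\psi ,
\end{equation}
the Klein--Gordon equation in the metric $2\,dv\,dX-2f_M\,dv^2$. If instead $E$, $M$ and $\hbar m$ are kept fixed, $y$ becomes a number and (\ref{main}) gives
\[
(y-1)(f_M/y-f_E)=\tfrac12\hbar^2m^2 .
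\]
The two factors are the jumps of $X^+$ and $X^-$ across the line. This is the junction condition for a particle of mass $\hbar m$.

\section{Response of Asymptotically AdS Models}\label{sec3}

\subsection{Exact solution}

We assume that $w$ and $m^2$ are holomorphic in a half plane ${\rm Re}\,X>X_*$ and real on the real axis. Uniformly in this half plane, for $|X|\to\infty$, let
\begin{equation}\label{hyp}
w=w_0+O(|X|^{2-\gamma}),\qquad m^2=m_0^2+O(|X|^{-\gamma}).
\end{equation}
Here $w_0=\frac12X^2+\dots$ and $m_0^2=\Delta(\Delta-1)+\dots$ are finite sums of descending integer powers of $X$. We require
\[
\Delta>\tfrac12,\qquad 2\Delta\notin\mathbb Z,\qquad \delta\equiv\gamma-2\Delta+1>0 .
\]
Finally, $f_M$ and $f_E$ are to have exactly one zero each in the half plane. These zeros $X_M$ and $X_E$ are to be simple, with $M$ real and $w'(X_M)>0$. For large real masses this follows from Rouch\'e's theorem. The two potentials of \cite{BLS} are included: $w=\frac12(X^2-X^{-2})$ for all admissible $\Delta$, and $w=\frac12(X^2-e^{-X})$ for $\Delta<\frac32$.

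With $w_0$ and $m_0^2$ in place of $w$ and $m^2$, the difference of the two sides of (\ref{even}) maps $X^s$ to $\frac12[s(s+1)-\Delta(\Delta-1)]X^s$ plus lower powers. Since $2\Delta\notin\mathbb Z$, there are unique formal solutions in descending powers,
\begin{equation}
p_+=X^{\Delta-1}(1+\dots),\qquad p_-=X^{-\Delta}(1+\dots).
\end{equation}
Their coefficients are polynomials in $\hbar^2$, $\nu$ and $\bar M$. We truncate both series at a sufficiently high order. Source and response are defined as usual by
\begin{equation}\label{resp}
\psi=A\,p_++B\,p_-+o(X^{-\Delta}),\qquad \cG=B/A ,
\end{equation}
for real $X\to\infty$.

In the loop expansion each correction to $\psi$ solves (\ref{class}) with a source built from lower orders. The retarded solution is the one that is regular at the future horizon \cite{SS}, in every order. We now construct an exact solution which is regular there.

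The coefficient $f_E(X-\hh)$ in (\ref{main}) vanishes at $X=X_E+\hh$. We therefore consider the points and coefficients
\begin{equation}
z_n=X_E+i\hbar(n+\tfrac12),\qquad
a_n=f_M(X_E+i\hbar n),\qquad c_n=f_E(X_E+i\hbar n).
\end{equation}
We assume $a_n\ne0$ for $n\ge1$, which holds for ${\rm Im}\,\nu\ge0$ and small $\hbar$. For $\psi_n=\psi(z_n)$ eq.\ (\ref{main}) becomes
\begin{equation}\label{rec}
a_{n+1}(\psi_{n+1}-\psi_n)-c_n(\psi_n-\psi_{n-1})
+\frac{\hbar^2}2m^2(z_n)\,\psi_n=0 .
\end{equation}
Because $c_0=0$, all $\psi_n$ are fixed by $\psi_0=1$. One summation gives
\begin{equation}\label{sum}
\psi_n=\psi_{n-1}-\frac{\hbar^2}{2a_n}\sum_{l=0}^{n-1}m^2(z_l)\,\psi_l
\prod_{j=l+1}^{n-1}\frac{c_j}{a_j}.
\end{equation}
We claim that the limits
\begin{equation}\label{AB}
A=\lim_{n\to\infty}z_n^{1-\Delta}\psi_n,\qquad
B=\lim_{n\to\infty}z_n^{\Delta}\big(\psi_n-A\,p_+(z_n)\big)
\end{equation}
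exist. We claim further that the $\psi_n$ are the values of a solution of (\ref{main}) which is holomorphic in the whole half plane and obeys (\ref{resp}) with these $A$ and $B$.

The proof uses the standard method of asymptotic summation \cite{BL}. Eq.\ (\ref{main}) is equivalent to the first order system
\begin{align}
\psi(X+i\hbar)-\psi(X)&=i\hbar\,\frac{F(X)+i\nu\psi(X)}{f_M(X+\hh)},\nonumber\\
F(X)-F(X-i\hbar)&=\hh\,m^2(X)\,\psi(X).\label{sys}
\end{align}
Let $Y$ be the matrix with columns $(p_\pm,F_\pm)^T$, where $F_\pm$ are computed from the first line of (\ref{sys}) with $w_0$ in place of $w$. Then
\begin{equation}
Y=\begin{pmatrix}O(X^{\Delta-1})&O(X^{-\Delta})\\
O(X^{\Delta})&O(X^{1-\Delta})\end{pmatrix},\qquad
\det Y\to\tfrac12-\Delta .
\end{equation}
The remainders in (\ref{hyp}) change $1/f_M$ by $O(|X|^{-2-\gamma})$ and $m^2$ by $O(|X|^{-\gamma})$. For large $|X|$ the vector $u=Y^{-1}(\psi,F)^T$ therefore obeys
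\begin{equation}\label{u}
u(X+i\hbar)=\big(1+i\hbar\,{\cal R}(X)\big)\,u(X).
\end{equation}
The first row of ${\cal R}$ is $O(|X|^{-1-\gamma})$ and the second row is $O(|X|^{-1-\delta})$. In a slightly smaller half plane, ${\cal R}$ is holomorphic in $X$ and in small complex $\hbar$, and these bounds are uniform.

For ${\rm Im}\,X\ge-1$ and large $|X|$ we have
\[
\hbar\sum_{n\ge0}|X+i\hbar n|^{-1-\delta}=O(|X|^{-\delta}),
\]
uniformly for small $\hbar>0$. Hence the ordered product
\begin{equation}\label{prod}
u(X)=\prod_{n=0}^\infty\big(1+i\hbar\,{\cal R}(X+i\hbar n)\big)^{-1}
\binom AB
\end{equation}
converges to a holomorphic solution for any constants $A$ and $B$. Its two components are $A+O(|X|^{-\gamma})$ and $B+O(|X|^{-\delta})$. This implies
\[
\psi=Ap_++Bp_-+O(|X|^{-\Delta-\delta})
\]
both in the vertical and in the real direction. The product is invertible, so there is exactly one pair $(A,B)$ for which this solution equals $\psi_n$ at the points $z_n$ with large $n$. This proves (\ref{AB}).

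We continue the solution downwards by solving (\ref{main}) for $\psi(X-i\hbar)$. Since $c_n\neq0$ for $n\ge1$, it takes the value $\psi_n$ at every $z_n$. The denominator $f_E(X-\hh)$ has only the simple zero $X=z_0$. At that point the numerator vanishes, by (\ref{rec}) with $n=0$. No pole arises, and the claims are proved.

\subsection{Comparison with the loop expansion}

We show next that (\ref{AB}) sums the perturbation series. Fix $M$ and $\nu$ with ${\rm Im}\,\nu\ge0$, and let $\hbar\to0$.

The exponents of (\ref{class}) at $X_M$ are $0$ and $i\nu/w'(X_M)$, and the latter is not a positive integer. Thus (\ref{main}) has a unique formal solution $\sum_j\hbar^j\psi^{(j)}$ which is holomorphic at $X_M$ and normalized by $\psi(z_0)=1$. Eq.\ (\ref{class}) has no other singular point, so every $\psi^{(j)}$ is holomorphic in the half plane. We denote by $e_n$ the difference between $\psi_n$ and this series at $z_n$, truncated at order $\hbar^N$.

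First consider $n\hbar\le T$, with $T$ large and fixed. The $e_n$ satisfy (\ref{sum}) with $m^2\psi_l$ replaced by $m^2e_l+O(\hbar^N)$, and $e_0=O(\hbar^N)$. From $a_j=c_j+\hbar\nu$ and the simple zero of $f_E$ we get
\begin{equation}
\frac{a_j}{c_j}=1-\frac{i\nu}{j\,w'(X_M)}+O(\hbar),\qquad 1\le j\le T/\hbar .
\end{equation}
The first two terms together have modulus at least one. The products in (\ref{sum}) are therefore bounded, and $|a_n|\ge{\rm const}\cdot\hbar n$. It follows that
\begin{equation}
|e_n-e_{n-1}|\le{\rm const}\cdot\hbar\,\Big(\max_{l<n}|e_l|+\hbar^N\Big).
\end{equation}
By Gronwall's inequality $e_n$ and $(e_n-e_{n-1})/\hbar$ are $O(\hbar^N)$. The same is then true of the error in $u$ at $n\hbar\simeq T$.

For $n\hbar\ge T$ we use (\ref{u}). Expanding it in $\hbar$ gives
\[
\partial_Xu^{(j)}={\cal R}\big|_{\hbar=0}\,u^{(j)}+\dots .
\]
Each omitted term contains either a Taylor coefficient of ${\cal R}$ times a lower order, or a higher derivative of a lower order. By induction and Cauchy's estimate, every $u^{(j)}$ is bounded and all its derivatives are $O(|X|^{-1-\delta})$. So $u^{(j)}$ has a limit $(A_j,B_j)$ at infinity, the same in the real and in the vertical direction. These are the coefficients of the loop expansion of $A$ and $B$.

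The truncated series satisfies (\ref{u}) up to a term $\hbar^{N+1}O(|X|^{-1-\delta})$. The sum of these terms over the $z_n$ is $O(\hbar^N)$, and the products in (\ref{prod}) and their inverses are bounded. We conclude that for every $N$
\begin{equation}\label{asym}
A=\sum_{j<N}\hbar^jA_j+O(\hbar^N),\qquad
B=\sum_{j<N}\hbar^jB_j+O(\hbar^N).
\end{equation}
Away from the classical quasinormal frequencies, where $A_0=0$, the exact $\cG$ thus has the loop expansion as its asymptotic series.

\subsection{Properties of the response}

Two consequences hold for all these models.

First, at fixed $\bar M$ and $\nu$ both (\ref{even}) and $p_\pm$ contain only even powers of $\hbar$. The regular solution is unique up to a factor, which cancels in $B/A$. Hence the expansion of $\cG$ at fixed $\bar M$ is even in $\hbar$. In particular the one loop correction is fixed by the classical response:
\begin{equation}
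\cG(\nu,M)=\cG_{\rm cl}(\nu,M)
+\frac{\hbar\nu}2\,\partial_M\cG_{\rm cl}(\nu,M)+O(\hbar^2).
\end{equation}

Second, let $\nu$ be real and $\tilde\psi(X)=\overline{\psi(\bar X)}$. This function solves (\ref{main}) with $E$ and $M$ exchanged. Since $f_M-f_E$ is constant, the current
\begin{equation}
J=\frac{f_M(X)\,\tilde\psi(X-\hh)\,\psi(X+\hh)
-f_E(X)\,\tilde\psi(X+\hh)\,\psi(X-\hh)}{i\hbar}
\end{equation}
obeys $DJ=0$. It is therefore constant in every order of $\hbar$. At $X=X_E$ it equals $-i\nu$.

At infinity the terms proportional to $|A|^2$ and $|B|^2$ consist of noninteger powers, which cannot occur in a constant. The mixed terms give $-i(2\Delta-1)\,{\rm Im}(\bar AB)$. To all orders in $\hbar$ we obtain
\begin{equation}\label{flux}
{\rm Im}\,\cG=\frac{\nu}{(2\Delta-1)\,|A|^2}.
\end{equation}
The absorptive part is positive for $\nu>0$ and is determined by the first limit in (\ref{AB}) alone.

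\section{JT and Sine Dilaton Models}\label{sec4}

The known exact solutions provide independent checks, since they were obtained by quite different methods.

For the JT model we have $w=\frac12X^2$ and $m^2=\Delta(\Delta-1)$. We put
\[
X_E=\hbar k,\quad X_M=\hbar k_0,\quad \alpha=-i(k+k_0),\quad \beta=-i(k-k_0).
\]
Then $a_n=-\frac12\hbar^2(n+\alpha)(n+\beta)$ and $c_n=-\frac12\hbar^2n(n+\alpha+\beta)$. Eq.\ (\ref{rec}) is the recurrence of the continuous dual Hahn polynomials \cite[Sec.~9.3]{KLS}, and
\begin{equation}
\psi_n={}_3F_2(-n,\Delta,1-\Delta;1+\alpha,1+\beta;1).
\end{equation}
Summing over $n$ term by term gives
\begin{equation}
\sum_n\frac{(1+\alpha)_n}{n!}\,\psi_n\,t^n
=(1-t)^{-1-\alpha}\,{}_2F_1\Big(\Delta,1-\Delta;1+\beta;\frac t{t-1}\Big).
\end{equation}
The only singularity on the unit circle is $t=1$. The connection formula of ${}_2F_1$ at that point shows that $\psi_n$ is asymptotically a sum of two series. Their leading terms are $C_\Delta n^{\Delta-1}$ and $C_{1-\Delta}n^{-\Delta}$, where
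\begin{equation}
C_\Delta=\frac{\Gamma(1+\alpha)\,\Gamma(1+\beta)\,\Gamma(2\Delta-1)}
{\Gamma(\Delta)\,\Gamma(\Delta+\alpha)\,\Gamma(\Delta+\beta)} .
\end{equation}
With $z_n\simeq i\hbar n$ we find $\cG=(i\hbar)^{2\Delta-1}C_{1-\Delta}/C_\Delta$. By the reflection formula this is
\begin{equation}\label{JT}
\cG={\cal N}\,\Gamma(\Delta\pm ik\pm ik_0)\,
\big[\cosh2\pi k_0-\cos2\pi(\Delta+ik)\big].
\end{equation}
A product over the four choices of sign is understood, and ${\cal N}$ does not depend on $k$ or $k_0$. The discontinuity across the positive $E$ axis is
\begin{equation}
\cG(k)-\cG(-k)=2i\,{\cal N}\sin(2\pi\Delta)\,\sinh(2\pi k)\,
\Gamma(\Delta\pm ik\pm ik_0).
\end{equation}
This is the exact spectral function of \cite{MTV}, the Schwarzian density of states times the squared matrix element. The agreement includes the terms that are exponentially small in $1/\hbar$.

The sine dilaton model has $w=-\cos X$, and its matter field couples through $m^2=\mu^2e^{-iX}$ \cite{BMP}. It does not satisfy (\ref{hyp}), but (\ref{main}) and (\ref{rec}) still apply. We put $\sq=e^{-\hbar}$ and $\sigma_\pm=e^{i(X_E\pm X_M)}$, and define $\Delta>\frac12$ by
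\[
\hbar^2\mu^2=\sq^{\Delta-1/2}+\sq^{1/2-\Delta}-\sq^{1/2}-\sq^{-1/2}.
\]
Then (\ref{rec}) is the recurrence of the continuous dual $q$-Hahn polynomials \cite[Sec.~14.3]{KLS}. Their asymptotic behavior \cite{IW} gives
\begin{align}
\psi_n&={}_3\phi_2(\sq^{-n},\sq^\Delta,\sq^{1-\Delta};
\sq\sigma_+,\sq\sigma_-;\sq,\sq)\nonumber\\
&\simeq\sq^{\,n(1-\Delta)}\,
\frac{(\sq^\Delta,\sq^\Delta\sigma_+,\sq^\Delta\sigma_-;\sq)_\infty}
{(\sq^{2\Delta-1},\sq\sigma_+,\sq\sigma_-;\sq)_\infty}.
\end{align}
Apart from a function of $\Delta$ alone and a function of the energies alone, the inverse squared modulus of this coefficient is $1/(\sq^\Delta e^{\pm iX_E\pm iX_M};\sq)_\infty$. This is the energy dependence of the squared matrix element in the double scaled SYK model \cite{berkooz,BMP}.

\section{Remarks and Outlook}\label{sec5}

The exact integrability found in \cite{KLV} survives the insertion of a massive matter line for all dilaton potentials, with the boundary terms retained. Quantum corrections are then present, but they amount to replacing derivatives in the wave equation by finite differences. A group or quantum group is not needed for this. In the models where one exists, it makes the recursion (\ref{rec}) hypergeometric.

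Our result has three limitations.

First, the average of the retarded Green function contains the full gravitational self-interaction of one line, but not the vacuum fluctuations of the matter field. These enter the Feynman propagator and the closed loops which generate the Polyakov action. In this respect our result complements the treatment of the JT model in \cite{KLV}. For that model (\ref{JT}) also determines the Wightman function. We have not shown such a relation for other potentials.

Second, the derivation in section \ref{sec2} is a regularized path integral calculation, valid order by order in $\hbar$ on a strip. The statements of section \ref{sec3} about (\ref{main}) are proved at finite $\hbar$ or with error bounds. However, a difference equation admits periodic factors such as $e^{-2\pi X/\hbar}$, which the loop expansion cannot detect. Our solution is the one with pure power behavior in the upward direction. This choice reproduces the known answer for the JT model, but we have not derived it in general.

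Third, a dilaton dependent factor in front of the kinetic term of $\phi$ is not covered.

The derivation of (\ref{Xminus}) applies unchanged to a product of several retarded propagators, with $\hat t$ and $\hat s$ summed over the lines. The case of two lines is a natural next step, since two retarded propagators transport the initial fluctuations of a free field. It would also be of interest to study (\ref{AB}) at large complex $E$, where the effects of the singularity discussed in \cite{BLS} should appear.

\end{document}
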